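\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title[Open subsets and singularities of algebraic monoids]{Open subsets and singularities of affine algebraic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fu}{\mathfrak{u}}
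\newcommand{\fd}{\mathfrak{d}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\begin{abstract}
In 2021, Bilich proved that two-dimensional affine algebraic monoids are toric. We determine how
far from toric a monoid can be in higher dimension. To a connected linear algebraic group $G$ with
a nontrivial character we attach an integer $e(G)$, computed from the weights of its unipotent
radical. For $n\geq 2$ we prove that every rational affine $n$-fold, multiplied by a torus and an
affine space, is open in a monoid with unit group $G$ if and only if $n\leq e(G)$. Every
$n$-dimensional singularity occurs, up to a smooth factor, on a commutative monoid of dimension
$n+2$, and this dimension is optimal. We also bound the birational types of boundary divisors, and
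characterize the underlying varieties of monoids whose unipotent radical is contracted by a
one-parameter subgroup.
\end{abstract}
\maketitle

\section{Introduction}
An affine algebraic monoid is an irreducible affine variety $X$ with an associative morphism
$X\times X\to X$ that has a unit element. Its invertible elements form a connected linear algebraic
group $G(X)$, which is open in $X$; see \cite{P88,R05} for the general theory. We work over an
algebraically closed field $\KK$ of characteristic zero. The basic problems are to find the monoids
with a given unit group and the monoid structures on a given variety \cite{Br14}.

Vinberg \cite{V95} and Rittatore \cite{R98} classified normal monoids with reductive unit group.
Normal monoids of dimension two were classified by Dzhunusov and Zaitseva \cite{DZ21} in the
commutative case and by Bilich \cite{B22} in the noncommutative case. They are all toric. This was
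extended to corank one by Zaitseva \cite{Z24}, and by Nistiuk and Zaitseva \cite{NZ25} to solvable
groups whose unipotent radical has linearly independent weights. The monoid structures on $\Aff^3$
are listed in \cite{ABZ20,AAZ24}. All varieties in these classifications are toric or spherical,
and in particular have rational singularities. For arbitrary monoids, Brion \cite{Br08} described
the local structure at an idempotent.

The aim of this work is to find out what a monoid with an arbitrary unit group can look like. One
restriction is evident: a monoid is a rational variety. We show that, locally and up to a smooth
factor, there is no other, and we find for each unit group the dimension up to which this holds.

Let $G$ be a connected linear algebraic group with a nontrivial character. (Otherwise the only
monoid with unit group $G$ is $G$.) Let $\alpha_1,\dots,\alpha_d$ be the weights of a maximal torus
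on the Lie algebra of the unipotent radical, listed with multiplicities. We call $G$
\emph{contracted} if these weights lie in an open half-space, and we put
\[
    c(G)=d-\rk(\ZZ\alpha_1+\dots+\ZZ\alpha_d),\qquad
    e(G)=\begin{cases} c(G) & \text{if $G$ is contracted,}\\ c(G)-1 & \text{otherwise.}\end{cases}
\]
All unit groups in the classifications above have $e(G)\leq 1$.

Our main result is Theorem \ref{t:main}. For $n\geq 2$, the inequality $n\leq e(G)$ holds if and
only if for \emph{every} rational affine variety $Y$ of dimension $n$ there is a monoid $X$ with
$G(X)\cong G$ that has a principal open subset
\[
    X_f\cong Y\times \Aff^a\times\GG_m^b.
\]
The monoid is normal when $Y$ is. It follows that an affine variety is stably rational if and only
if its product with some torus is open in a commutative monoid (Corollary \ref{c:stably}).

For singularities no rationality assumption is needed. If $n<c(G)$, then every singular point of
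every $n$-dimensional variety occurs, up to a smooth factor, on a monoid with unit group $G$
(Theorem \ref{t:sing}). Thus monoids satisfy an analogue of Murphy's law \cite{Va06}. For example,
all normal surface singularities occur on normal monoids with unit group $\GG_a^3\times\GG_m$, so
a classification in dimension four would have to account for all of them. We obtain a similar
statement for equivariant compactifications of vector groups (Corollary \ref{c:additive}). These
were introduced in \cite{HT99}; see \cite{M16} for singular surfaces of this kind.

For contracted groups, which include all parabolic subgroups of reductive groups, we also answer
the global question. An affine variety carries a monoid structure with unit group $G$ if and only
if it contains $G$ as a principal open subset so that the two-sided action of a Levi subgroup
extends (Theorem \ref{t:contracted}). The group law of the unipotent radical imposes no condition.

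In Section \ref{s:boundary} we study boundary divisors. A non-uniruled variety of positive
dimension is dominated by a boundary divisor of some monoid with unit group $G$ if and only if its
dimension is less than $e(G)$ (Theorem \ref{t:boundary}). This gives the necessity part of the main
result.

The constructions rest on one device. Given a variety birational to $G$, we compose the birational
map with translation by a torus-valued function, chosen so that the invariant vector fields of $G$
lose their poles. For toric varieties this is the familiar shift of a Demazure root along a face of
the dual cone, which is used to construct monoids in \cite{NZ25}.

\section{Preliminaries}
\subsection{Notation}
Varieties are irreducible and monoids are affine. Neither is assumed normal. For $f\in\KK[X]$ we
write $X_f=\{f\neq 0\}$. A \emph{singularity} of dimension $n$ is a pair $(Y,y)$, where $y$ is a
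closed point of an $n$-dimensional variety $Y$. It \emph{occurs} on a variety $X$ if
\[
    \hO_{X,x}\cong \hO_{Y,y}[[z_1,\dots,z_k]]
\]
as $\KK$-algebras for some $x\in X$ and $k\geq 0$. The pairing between characters and one-parameter
subgroups of a torus is denoted by $\langle\cdot,\cdot\rangle$.

Throughout, $G$ is a connected linear algebraic group. We use the standard facts that $G$ is a
rational variety, that its Picard group is finite, and that every invertible function on $G$ is a
scalar multiple of a character. The group $G\times G$ acts on $G$ by left and right multiplication.
We denote by $\fd$ the resulting Lie algebra of derivations of $\KK(G)$.

\subsection{Algebraic monoids}
A monoid $X$ is a closed submonoid of a matrix algebra, and $G(X)=X_{\det}$; see \cite{P88,R05}.
Hence $X=G(X)$ if $G(X)$ has no nontrivial characters. The irreducible components of
$X\setminus G(X)$ have codimension one, and we call them the \emph{boundary divisors}.

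Monoids with unit group $G$ are the same as affine $G\times G$-equivariant open embeddings of $G$
\cite[Proposition 1]{R98}. We need a local form of this fact.

\begin{lemma}\label{l:global}
Let $R\subset \KK(G)$ be a finitely generated $\fd$-stable subalgebra with field of fractions
$\KK(G)$. Suppose that $f\in\KK[G]$ is an invertible element of $R$ and that $R\subset\KK[G_f]$.
Then there is a monoid $X$ with $G(X)=G$, $f\in\KK[X]$, and $X_f=\Spec R$. If $R$ is normal, then
$X$ can be chosen normal.
\end{lemma}
\begin{proof}
The subspace $R\cap\KK[G]$ of the rational $G\times G$-module $\KK[G]$ is $\fd$-stable. It is a
submodule, because $G$ is connected and the characteristic is zero. Let $r_1,\dots,r_s$ generate
$R$, and choose $k$ such that all $f^kr_i$ lie in $\KK[G]$. The elements $f$ and $f^kr_i$ lie in a
finite-dimensional submodule of $R\cap\KK[G]$. Let $R_0$ be the subalgebra it generates. Then $R_0$
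is $G\times G$-stable and $R_0[1/f]=R$. If $R$ is normal, replace $R_0$ by its normalization, which
still lies in $R\cap\KK[G]$.

The comultiplication of $\KK[G]$ maps $R_0$ into
$(R_0\otimes\KK[G])\cap(\KK[G]\otimes R_0)=R_0\otimes R_0$. So $X=\Spec R_0$ is a monoid. The
homomorphism $G\to X$ is birational and equivariant, hence an open embedding. An open subgroup of
the connected group $G(X)$ is the whole group.
\end{proof}

\subsection{Weights of the unipotent radical}
Fix a Levi decomposition $G=U\rtimes L$ and a maximal torus $T\subset L$. We identify $U$ with its
Lie algebra $\fu$ by the exponential map. Let $\alpha_1,\dots,\alpha_d$ be the weights of $T$ on
$\fu$.

\begin{definition}
The group $G$ is \emph{contracted} if there is a one-parameter subgroup $\lambda$ of $T$ with
$\langle\alpha_i,\lambda\rangle>0$ for all $i$. We put $c(G)=d-\rk\sum_i\ZZ\alpha_i$. We put
$e(G)=c(G)$ if $G$ is contracted, and $e(G)=c(G)-1$ otherwise.
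\end{definition}

Summing over the Weyl group, we may and do assume that $\lambda$ is central in $L$. By Gordan's
theorem, $G$ is not contracted exactly when there is a nontrivial relation $\sum m_i\alpha_i=0$
with integers $m_i\geq 0$. Thus $e(G)\geq 0$. If $d>0$, then $e(G)\leq d-1$.

\begin{example}
Reductive groups and the noncommutative groups $\GG_a\rtimes\GG_m$ are contracted, with $c=e=0$.
The group $\GG_a^{n+1}\times\GG_m$ is not contracted, with $c=n+1$ and $e=n$. The group of
invertible upper triangular $k\times k$ matrices is contracted, with $c=e=\binom{k-1}{2}$.
\end{example}

A decomposition $\fu=\bigoplus_{i>0}\fu_i$ into $L$-submodules is an \emph{admissible grading} if
$[\fu_i,\fu_j]\subset\bigoplus_{k\geq i+j}\fu_k$. Let $\delta(s)$, for $s\in\GG_m$, act on $\fu_i$
by $s^i$. This gives a grading of $\KK[\fu]$, called the $\delta$-degree, in which the coordinates
on $\fu_i$ have degree $i$. If $G$ is contracted, we use the admissible grading with
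$\delta=\Ad\circ\lambda$. Otherwise we use an $L$-stable splitting of the lower central series. Let
$u_1,\dots,u_d$ be the coordinates in a basis of common eigenvectors of $T$ and $\delta$, with
$T$-weights $\alpha_1,\dots,\alpha_d$.

\begin{lemma}\label{l:lower}
For any admissible grading, each left or right invariant vector field on $U$ is a sum of
homogeneous derivations of $\KK[\fu]$ of negative $\delta$-degree.
\end{lemma}
\begin{proof}
By the Campbell--Hausdorff formula, the field defined by $\eta\in\fu_i$ has the form
$x\mapsto\sum_{r\geq 0}c_r(\ad x)^r\eta$ with $c_r\in\KK$. By admissibility, its component in
$\fu_k$ is a polynomial in $x$ of $\delta$-degree at most $k-i$.
\end{proof}

\subsection{The big cell}
Let $N^-$ and $N^+$ be opposite maximal unipotent subgroups of $L$ normalized by $T$. The variety
$N=N^-\times N^+$ is an affine space. Multiplication identifies $N^-\times U\times T\times N^+$
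with an open subset $\Omega\subset G$. The coordinates $u_i$ give an open torus
$\TT=\GG_m^d\times T$ in $U\times T$. Consider its subtori
\[
    S=\Ad(T)\times T\ \subset\ H=\bigl(\delta(\GG_m)\cdot\Ad(T)\bigr)\times T,
\]
where $\Ad(T)\subset\GG_m^d$ is the image of $T$ acting on $\fu$. They are equal if and only if $G$
is contracted. Choose subtori $J,Q\subset\GG_m^d$ with $H=J\times S$ and $\TT=Q\times H$. We obtain
an open subset
\[
    \Omega^\circ=N\times Q\times J\times S\subset G,\qquad \dim Q=e(G),\quad \dim (Q\times J)=c(G).
\]
Let $M$ be the character lattice of $H$. For $\gamma\in M$ we regard the character $\chi^\gamma$ as
a function on $\Omega^\circ$. Then $\KK[\Omega^\circ]=\bigoplus_\gamma\KK[N\times Q]\chi^\gamma$ is
an $M$-graded algebra.

Suppose that $G$ has a nontrivial character. The characters of $G$ are the characters of $T$
orthogonal to the coroots of $L$, so one of them is primitive as a character of $T$. Its
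restriction to $\Omega^\circ$ is $\chi^\kappa$ for a primitive vector $\kappa\in M$, which we fix.

\begin{lemma}\label{l:fields}
There are a finite set $\mathcal{B}\subset M$ and one-parameter subgroups $\rho_+,\rho_-$ of $H$
with the following properties.
\begin{enumerate}
\item We have $\langle\kappa,\rho_-\rangle<0<\langle\kappa,\rho_+\rangle$, and
$\langle\beta,\rho_\pm\rangle>0$ for all $\beta\in\mathcal{B}$.
\item On $\Omega^\circ$, every element of $\fd$ is a sum of a vector field on $N$, a
$\KK[N]$-linear combination of translation fields from $\Lie S$, and homogeneous derivations with
degrees in $\mathcal{B}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu$ be a one-parameter subgroup of $T$ with $\langle b,\mu\rangle<0$ for all roots $b$ of
$N^+$. Put $\nu=2\mu+\nu_0$, where $\nu_0$ is central in $L$, and
\[
    \rho(s)=\bigl(\delta(s)^{-k}\Ad\mu(s),\ \nu(s)\bigr)\in H.
\]
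A nontrivial character of $G$ is nontrivial on the connected center of $L$. So we can choose
$\nu_0$ to give $\langle\kappa,\rho\rangle$ either sign, independently of $k$. It suffices to
decompose the fields as in (2), so that all the degrees are positive on $\rho$ once $\nu_0$ is
fixed and $k$ is large.

Write a point of $\Omega$ as $n^-x\tau n^+$. Moving a left factor past $n^-$, or a right factor
past $n^+$, we see that each element of $\fd$ is a $\KK[N]$-linear combination of the velocity
fields of the curves
\[
    n^-\exp(\varepsilon\eta)\,x\tau n^+\quad\text{(left)},\qquad
    n^-x\tau\exp(\varepsilon\eta)\,n^+\quad\text{(right)},
\]
where $\eta$ runs over weight bases of $\Lie N^-$, $\Lie T$, $\Lie N^+$, and $\fu$.

The left fields for $\Lie N^-$ and the right fields for $\Lie N^+$ are vector fields on $N$. The
fields for $\Lie T$ lie in $\Lie S$.

Let $\eta\in\fu$ have weight $\alpha_i$. The left field is an invariant field on $U$, and the right
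field is $\alpha_i(\tau)$ times an invariant field on $U$. By Lemma \ref{l:lower}, the degrees of
their homogeneous components are positive on $\rho$ for large $k$.

Let $\eta\in\Lie N^+$ have root $b$. Since
\[
    \exp(\varepsilon\eta)\,x\tau=\bigl(\exp(\varepsilon\eta)\,x\exp(-\varepsilon\eta)\bigr)\,\tau
    \exp(\varepsilon b(\tau)^{-1}\eta),
\]
the left field is the sum of the linear field $\ad\eta$ on $\fu$ and of $b(\tau)^{-1}$ times a
field on $N^+$. The first summand is a combination of terms $u_i\,\partial/\partial u_j$ of
$\delta$-degree zero with $\alpha_j=\alpha_i+b$. The degrees of the two summands therefore take the
positive values $-\langle b,\mu\rangle$ and $-2\langle b,\mu\rangle$ on $\rho$.

Finally, let $\eta\in\Lie N^-$ have root $-b$. Moving $\exp(\varepsilon\eta)$ to the left past
$\tau$ and $x$, we find that the right field is $b(\tau)^{-1}$ times the difference of a field on
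$N^-$ and $\ad\eta$. The degrees of the two summands take the values $-2\langle b,\mu\rangle$ and
$-2\langle b,\mu\rangle+\langle b,\mu\rangle$ on $\rho$. Both are positive.
\end{proof}

\section{Monoids with prescribed geometry}

\subsection{Monoid structures on a given variety}
We begin with the global question, where the method is simplest. The map $(x,l)\mapsto\exp(x)l$
identifies $G$ with $\fu\times L$. The group $L\times L$ acts by
\begin{equation}\label{eq:levi}
    (l_1,l_2)\cdot(x,l)=(\Ad(l_1)x,\ l_1ll_2^{-1}).
\end{equation}
This action commutes with the action of $\delta$ on the first factor.

\begin{proposition}\label{p:graded}
Fix any admissible grading of $\fu$. Let $R\subset\KK[G]$ be a finitely generated subalgebra that
is stable under $L\times L$ and $\delta$. Suppose that $R[1/\psi]=\KK[G]$ for some $\psi\in R$.
Then $\Spec R$ admits a monoid structure with unit group $G$.
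\end{proposition}
\begin{proof}
The function $\psi$ is invertible on $G$, so we may assume that it is a character. For an integer
$r>0$, let $\sigma$ be the automorphism of $\KK[G]$ that multiplies the elements of
$\delta$-degree $j$ by $\psi^{rj}$. Write $R=\bigoplus_j R_j$ according to $\delta$-degree. Then
$\sigma(R)=\bigoplus_j\psi^{rj}R_j$ is stable under $L\times L$.

The fields in $\fd$ that come from $U\times U$ are $\KK[L]$-linear combinations of invariant fields
on $U$. By Lemma \ref{l:lower}, they are spanned by finitely many $\KK[L]$-linear derivations
$\theta$, each homogeneous of some $\delta$-degree $-k<0$. For such a derivation
$\sigma^{-1}\theta\sigma=\psi^{rk}\theta$. If $r$ is large, this maps a set of generators of $R$
into $R$, and so preserves $R$. Thus $\sigma(R)$ is $\fd$-stable. Now apply Lemma \ref{l:global}
with $f=1$.
\end{proof}

\begin{theorem}\label{t:contracted}
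Let $G$ be contracted and let $X$ be an affine variety. The following are equivalent.
\begin{enumerate}
\item There is a monoid structure on $X$ with unit group isomorphic to $G$.
\item There is an action of $L\times L$ on $X$ with a stable principal open subset that is
equivariantly isomorphic to $\fu\times L$ with the action \eqref{eq:levi}.
\end{enumerate}
In particular, the class of such varieties depends only on $L$ and the $L$-module $\fu$.
\end{theorem}
\begin{proof}
If (1) holds, take the two-sided action and the subset $G(X)=X_{\det}$. If (2) holds, then
$\KK[X]$ is an $L\times L$-stable subalgebra of $\KK[G]$. It is also $\delta$-stable, since
$\delta(s)$ acts as $(\lambda(s),\lambda(s))\in L\times L$. So Proposition \ref{p:graded} applies.
\end{proof}

For a noncommutative group $\GG_a\rtimes\GG_m$, condition (2) makes $X$ a toric surface, in
agreement with \cite{B22}. The next statement was proved in \cite{AAZ24} for all solvable groups
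with commutative $U$. Here $U$ may be noncommutative.

\begin{corollary}
If the unit group of a monoid $X$ is solvable and contracted, then the variety $X$ also admits a
commutative monoid structure.
\end{corollary}
\begin{proof}
The algebra $\KK[X]\subset\KK[\fu\times T]$ is stable under $\delta$ and under translations of the
factor $T$. Apply Proposition \ref{p:graded} to the commutative group $(\fu,+)\times T$ with the
same grading.
\end{proof}

\subsection{Open subsets}
In the next proposition, translation by a function on $Q$ takes the place of multiplication by
powers of a character.

\begin{proposition}\label{p:twist}
Suppose that $G$ has a nontrivial character and that $d>0$. Let $Z$ be an affine variety, and let
$h\in\KK[Z]$. Suppose we are given an isomorphism $Z_h\cong Q^\circ\times J$, where
$Q^\circ\subset Q$ is a nonempty affine open subset, such that
\begin{enumerate}
\item $h$ is the pullback of a function on $Q^\circ$;
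\item the characters of $J$ extend to regular functions on $Z$.
\end{enumerate}
Then there are a monoid $X$ with $G(X)=G$, a function $f\in\KK[X]$, and an isomorphism
$X_f\cong N\times Z\times S$ that takes $X_f\cap G$ onto $N\times Z_h\times S$. If $Z$ is normal,
then $X$ can be chosen normal.
\end{proposition}
\begin{proof}
Put $R=\KK[N\times Z\times S]$ and
\[
    A=R[1/h]=\KK[N\times Q^\circ\times H]=\bigoplus_{\gamma\in M}A_0\chi^\gamma,\qquad
    A_0=\KK[N\times Q^\circ].
\]
By (2), every $\chi^\gamma$ is invertible in $R$. We construct an automorphism $\sigma$ of $A$ and
a function $f$ such that Lemma \ref{l:global} applies to $\sigma(R)$.

\emph{Step 1: the function $f$.} The complement of the affine open subset $\Spec A$ in $G$ has pure
codimension one. Since the Picard group of $G$ is finite, $\Spec A=G_p$ for some $p\in\KK[G]$. As
$p$ is invertible in $A$, we have $p=q\chi^{\gamma_0}$ with $q\in\KK[Q^\circ]^\times$ and
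$\gamma_0\in M$. On $\Omega$ the function $p$ is a $\delta$-homogeneous polynomial in the $u_i$
that vanishes along $u_1=0$. So its $\delta$-degree is positive, and $\gamma_0\notin\ZZ\kappa$.

Write $M=\ZZ\kappa\oplus M'$ and $\gamma_0=j\kappa+\gamma'$ with $0\neq\gamma'\in M'$. For a large
prime $\ell$, the vector $\gamma=\ell\kappa+\gamma'$ is primitive, and
$\langle\gamma,\rho_-\rangle<0<\langle\gamma,\rho_+\rangle$ by Lemma \ref{l:fields}. Put
\[
    f=p\chi^{(\ell-j)\kappa}=q\chi^\gamma.
\]
Since $\chi^\kappa$ is a character of $G$, we have $f\in\KK[G]$ and $\KK[G_f]=A$.

\emph{Step 2: the automorphism $\sigma$.} Choose a one-parameter subgroup $\zeta$ of $H$ with
$\langle\gamma,\zeta\rangle=1$. Put
$\rho=\langle\gamma,\rho_+\rangle\rho_--\langle\gamma,\rho_-\rangle\rho_+$. Then
$\langle\gamma,\rho\rangle=0$, and $\langle\beta,\rho\rangle>0$ for all $\beta\in\mathcal{B}$. By
(1), $h$ is an invertible element of $A_0$. For an integer $r>0$, define an $A_0$-linear
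automorphism of $A$ by
\[
    \sigma(\chi^\beta)=q^{\langle\beta,\zeta\rangle}h^{-r\langle\beta,\rho\rangle}\chi^\beta,
    \qquad\beta\in M.
\]
Then $\sigma(\chi^\gamma)=f$. Hence $f$ is invertible in $\sigma(R)$, and
$\sigma(R)[1/h]=A=\KK[G_f]$.

\emph{Step 3: stability.} We show that $\sigma^{-1}\fd\,\sigma$ preserves $R$ when $r$ is large.
Let $\partial_\rho$ be the $A_0$-linear derivation with
$\partial_\rho\chi^\beta=\langle\beta,\rho\rangle\chi^\beta$, and define $\partial_\zeta$ in the
same way. For a derivation $\theta_0$ of $A$ of degree zero we have
\begin{equation}\label{eq:conj}
    \sigma^{-1}\theta_0\sigma=\theta_0+\frac{\theta_0(q)}{q}\,\partial_\zeta
    -r\,\frac{\theta_0(h)}{h}\,\partial_\rho,
\end{equation}
as one checks on $A_0$ and on the characters.

The first two kinds of summands in Lemma \ref{l:fields}(2) preserve $R$. They have degree zero and
annihilate $q$ and $h$, so they commute with $\sigma$. Any other summand has the form
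$\theta=\chi^\beta\theta_0$, with $\beta\in\mathcal{B}$ and $\theta_0$ of degree zero. By
\eqref{eq:conj},
\[
    \sigma^{-1}\theta\sigma=\sigma^{-1}(\chi^\beta)\cdot\sigma^{-1}\theta_0\sigma
    =h^{r\langle\beta,\rho\rangle}(\theta_1+r\theta_2),
\]
where the derivations $\theta_1,\theta_2$ of $A$ do not depend on $r$. Since $R$ is finitely
generated and $A=R[1/h]$, both $h^k\theta_1$ and $h^k\theta_2$ preserve $R$ for all large $k$. As
$\fd$ is finite-dimensional, only finitely many $\theta$ are involved, and one value of $r$ works
for all of them.

Lemma \ref{l:global} gives a monoid $X$ with $X_f=\Spec\sigma(R)$. The subset $X_f\cap G=G_f$ is
given by $h\neq 0$.
\end{proof}

\begin{theorem}\label{t:open}
Suppose that $G$ has a nontrivial character. Let $Y$ be a rational affine variety with
$1\leq\dim Y\leq e(G)$. Then some monoid $X$ with unit group $G$ has a principal open subset
isomorphic to $Y\times\Aff^a\times\GG_m^b$, where $a$ is the number of roots of $L$ and
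$b=\dim G-\dim Y-a$. If $Y$ is normal, then $X$ can be chosen normal.
\end{theorem}
\begin{proof}
Multiplying $Y$ by a torus, we may assume that $\dim Y=e(G)$. Then $Y$ is birational to $Q$, so some
nonempty principal open subset $Y_h$ is isomorphic to an open subset $Q^\circ\subset Q$. Apply
Proposition \ref{p:twist} to $Z=Y\times J$.
\end{proof}

\begin{corollary}\label{c:stably}
If $Y$ is a rational affine variety of dimension $n$, then $Y\times\GG_m^2$ is a principal open
subset of a commutative monoid with unit group $\GG_a^{n+1}\times\GG_m$. An affine variety is stably
rational if and only if its product with some torus is open in a monoid, and this monoid can be
chosen commutative.
\end{corollary}
\begin{proof}
The first claim is clear for $n=0$ and follows from Theorem \ref{t:open} otherwise. The second
follows from the first and the rationality of monoids.
\end{proof}

\subsection{Singularities}
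To treat points of varieties that are not rational, we move the singularity to a variety that
contains a cylinder. We use an affine modification \cite{KZ99}, together with Newton's method in
the form familiar from algebraization theorems such as \cite{E73}.

\begin{lemma}\label{l:cylinder}
Every singularity $(Y,y)$ of dimension $n\geq1$ occurs on an affine variety $Z$ of dimension $n+1$
with the following property. For some $h\in\KK[Z]$ there is an isomorphism
$Z_h\cong Q^\circ\times\GG_m$, with $Q^\circ$ affine and open in $\GG_m^n$, such that $h$ comes from
$Q^\circ$ and the coordinate on $\GG_m$ extends to an invertible function on $Z$. If $Y$ is normal,
then $Z$ can be chosen normal.
\end{lemma}
\begin{proof}
We may assume that $Y$ is affine. Take a Noether normalization $P=\KK[x_1,\dots,x_n]\subset\KK[Y]$
with $x_i(y)=0$. Choose $t\in\KK[Y]$ that generates $\KK(Y)$ over $\KK(x_1,\dots,x_n)$ and has
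$t(y)\neq0$. Let $F\in P[w]$ be its monic minimal polynomial, and let $h\in P$ be the product of
$x_1\cdots x_n$ and the discriminant of $F$. Then $h(y)=0$, $h\KK[Y]\subset P[t]$, and
$h=aF'+bF$ for some $a,b\in P[w]$. Consider the domains
\[
    B=P[t][z]=P[w,z]/(F),\qquad B'=P[w,z]/(F-h^3z).
\]
Note that $B'[1/h]=P[1/h][w]$. A hat will denote $h$-adic completion.

We first show that $\widehat B\cong\widehat{B'}$. In $B'$ we have $aF'(w)=h(1-bh^2z)$. So there is
$a_1\in\widehat{B'}$ with $a_1F'(w)=h$. Taylor's formula gives
\[
    F(w+a_1h^2s)=h^3\bigl(z+s+hs^2F_1(s)\bigr)
\]
for a polynomial $F_1$ over $\widehat{B'}$. By Hensel's lemma, the expression in parentheses has a
root $s\in\widehat{B'}$. Thus $F$ has a root $\widehat w\equiv w\pmod h$. The homomorphism of
$P[z]$-algebras $\widehat B\to\widehat{B'}$ with $t\mapsto\widehat w$ is bijective modulo $h$, hence
surjective. Since $h$ is not a zero divisor in $\widehat{B'}$, the kernel $I$ satisfies $I=hI$, so
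$I=0$. We identify the two completions.

Let $C$ be the completion of $\KK[Y][z]$. It is a ring with
$\widehat{B'}\subset C\subset h^{-1}\widehat{B'}$. Let $C'$ be the preimage of $C$ in $B'[1/h]$.
The map $B'[1/h]/B'\to\widehat{B'}[1/h]/\widehat{B'}$ is bijective. Therefore
$B'\subset C'\subset h^{-1}B'$ and $C'/B'\cong C/\widehat{B'}$. It follows that $C'$ is finite over
$B'$, that $C'[1/h]=P[1/h][w]$, and, by exactness of completion, that $\widehat{C'}\cong C$.

Hence the points of $\Spec C'$ where $h=0$ correspond to the points of $Y\times\Aff^1$ where $h=0$,
and the completed local rings agree. At the point corresponding to $(y,0)$, the function $w$ takes
the value $t(y)\neq0$. So $Z=\Spec C'[1/w]$ has the required property, with
$Q^\circ=\Spec P[1/h]$. Finally, $Z_h$ is smooth, and a local ring of a variety is normal if and
only if its completion is. So $Z$ is normal if $Y$ is.
\end{proof}

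\begin{theorem}\label{t:sing}
Suppose that $G$ has a nontrivial character and that $1\leq n<c(G)$. Then every singularity of
dimension $n$ occurs on a monoid with unit group $G$, and every normal one occurs on a normal
monoid with unit group $G$. In particular, this holds for $G=\GG_a^{n+1}\times\GG_m$.
\end{theorem}
\begin{proof}
Multiplying by an affine space, we may assume that $n=c(G)-1$. Let $Z$ be given by Lemma
\ref{l:cylinder}. If $G$ is contracted, then $Z$ is rational of dimension $e(G)$, and we apply
Theorem \ref{t:open}. Otherwise $Q\cong\GG_m^n$ and $J\cong\GG_m$, and we apply Proposition
\ref{p:twist}.
\end{proof}

\begin{corollary}\label{c:additive}
Let $n\geq1$. Every singularity of dimension $n$ occurs on a projective equivariant
compactification of $\GG_a^{n+1}$. For every rational affine variety $Y$ of dimension $n$, the
variety $Y\times\GG_m$ is open in such a compactification.
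\end{corollary}
\begin{proof}
Let $G=U\times T$ with $U=\GG_a^{n+1}$ and $T=\GG_m$. Let $Z$ be the variety from Lemma
\ref{l:cylinder}, or $Y\times\GG_m$. In the proof of Proposition \ref{p:twist} we now have $S=T$,
and $N$ is a point. The automorphism $\sigma$ commutes with $T$, and $f$ is a $T$-eigenvector. Thus
$\KK[X_f]^T\cong\KK[Z]$, and this algebra has field of fractions $\KK(U)$.

Choose generators $r_i$ of $\KK[X_f]^T$ and an integer $k>0$ with all $f^kr_i\in\KK[X]$. Let $W$ be
the $U$-module generated by $f^k$ and the $f^kr_i$. Its elements have the same $T$-weight, so
$f^{-k}W$ generates $\KK[X_f]^T$. The equivariant map $U\to\PP(W^*)$ is therefore birational onto
its image, hence an open embedding into the closure of the image. The subset $f^k\neq0$ of this
closure is isomorphic to $Z$.
\end{proof}

\section{Restrictions imposed by the unit group}\label{s:boundary}

\subsection{Boundary divisors}
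We use the following theorem of Zariski and Abhyankar \cite[Section VI.1]{K96}. Let $v$ be a
nontrivial discrete valuation of $\KK(\PP^c)$ over $\KK$ whose residue field has transcendence
degree $c-1$. Then either the center of $v$ on $\PP^c$ is a prime divisor, or the residue field is
the function field of a ruled variety.

\begin{proposition}\label{p:bound}
Let $X$ be a $G\times G$-variety that contains $G$ as an open orbit. Let $D\subset X$ be a stable
prime divisor such that $X$ is smooth at a general point of $D$. If there is a dominant rational
map from $D$ to a non-uniruled variety $E$ of positive dimension, then $\dim E<e(G)$.
\end{proposition}
\begin{proof}
Let $v$ be the order of vanishing along $D$. It is a $G\times G$-invariant valuation of $\KK(G)$
with residue field $\KK(D)$. Put $c=c(G)$.

The group $G\times G$ is generated by subgroups isomorphic to $\GG_a$ or $\GG_m$. The general orbit
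of such a subgroup in $D$ maps to a point of $E$, since otherwise $E$ would be uniruled. Hence
\[
    \KK(E)\subset\KK(D)^{G\times G}.
\]

Let $B=N^-T\times TN^+$, a Borel subgroup of $L\times L$. Its orbits in $\Omega^\circ$ are the
fibers of the projection to $\TT/S$. So $\mathcal{F}=\KK(G)^B$ is the function field of the
$c$-dimensional torus $\TT/S$.

We claim that every nonzero $\varphi\in\KK(D)^B$ is the residue of an element of $\mathcal{F}$. This
is a standard lifting argument, cf.\ \cite{Kn93}. Put $V_k=\{a\in\KK[G]\colon v(a)\geq k\}$, and
view $V_k/V_{k+1}$ inside the corresponding graded piece of $\KK(G)$, which is a line over
$\KK(D)$. The subspace of those $\bar b\in V_k/V_{k+1}$ with $\varphi\bar b\in V_k/V_{k+1}$ is
$B$-stable, and it is nonzero for some $k$. So it contains a $B$-eigenvector $\bar b$. Then
$\varphi\bar b$ is an eigenvector of the same weight. As $L\times L$ is linearly reductive,
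$\varphi\bar b$ and $\bar b$ lift to eigenvectors $a,b\in V_k$ of that weight. The function
$a/b\in\mathcal{F}$ has residue $\varphi$.

Thus $\KK(E)$ lies in the residue field $\mathcal{F}_v$ of $v|_{\mathcal{F}}$. If $v$ were trivial
on $\mathcal{F}$, then $E$ would be unirational. So $v|_{\mathcal{F}}$ is nontrivial, and
\[
    \dim E\leq\operatorname{tr.deg}\mathcal{F}_v\leq c-1.
\]
This finishes the proof when $G$ is contracted.

Suppose that $G$ is not contracted and that $\dim E=c-1$. Then $\mathcal{F}_v$ is finite over
$\KK(E)$, so it is not the function field of a ruled variety. Embed $\TT/S$ in $\PP^c$ as the
standard torus. By the theorem quoted above, the center of $v|_{\mathcal{F}}$ is a prime divisor,
and it is not a coordinate hyperplane. So $v$ vanishes on all characters of $\TT/S$.

There is a nontrivial relation $\sum m_i\alpha_i=0$ with $m_i\geq0$. The monomial
$p=\prod u_i^{m_i}$ is a character of $\TT/S$, so $v(p)=0$. Its residue is algebraic over $\KK(E)$,
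and is therefore fixed by the connected group $G\times G$. This means that
\begin{equation}\label{eq:fixed}
    v(gp-p)>0\quad\text{for all } g\in G\times G.
\end{equation}
Let the unipotent group $U'=N^-U$ act on $\Omega=U'\times T\times N^+$ by left translations. The
function $p$ is a nonconstant element of $\KK[U']$, so $gp\neq p$ for some $g\in U'$. The
$U'$-submodule of $\KK[U']$ generated by $gp-p$ contains a nonzero fixed vector, that is, a nonzero
constant. But $v$ is positive on this submodule by \eqref{eq:fixed}. This is a contradiction.
\end{proof}

\begin{theorem}\label{t:boundary}
Suppose that $G$ has a nontrivial character, and let $E$ be a non-uniruled variety of positive
dimension. A monoid with unit group $G$ that has a boundary divisor rationally dominating $E$
exists if and only if $\dim E<e(G)$. In that case the monoid can be chosen normal.
\end{theorem}
\begin{proof}
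Necessity follows from Proposition \ref{p:bound}, applied to the normalization of the monoid.
Conversely, let $\dim E<e=e(G)$. The product of $E$ and a suitable affine space is birational to a
hypersurface in $\Aff^e$. Let $h$ be the product of its equation and all the coordinates, and apply
Proposition \ref{p:twist} to $Z=\Aff^e\times J$. The boundary of the resulting normal monoid meets
$X_f$ in the set $h=0$, and one component of this set dominates $E$.
\end{proof}

A variety that is not rationally connected dominates a non-uniruled variety of positive dimension
\cite{GHS03}. So for $G$ as in the theorem, all boundary divisors of all monoids with unit group
$G$ are rationally connected if and only if $e(G)\leq1$.

\begin{example}
Let $F$ be an irreducible form of degree $k\geq 2$ on $\KK^d$, and let
$X=\{(t,x,z)\in\Aff^1\times\Aff^d\times\Aff^1\colon F(x)=tz\}$. Put
\[
    (t,x,z)\cdot(t',x',z')=\Bigl(tt',\ tx'+t'x,\ \frac{F(tx'+t'x)}{tt'}\Bigr).
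\]
The last entry equals $t^{k-1}z'+t'^{\,k-1}z$ plus a polynomial in $t,t',x,x'$. So $X$ is a monoid
with unit group $G=\GG_a^d\times\GG_m$. Its boundary divisor is $\{F=0\}\times\Aff^1$. It dominates
a projective hypersurface of dimension $d-2=e(G)-1$.
\end{example}

\subsection{The exact bound}
We now convert the restriction on divisors into a restriction on singularities.

\begin{construction}\label{con:test}
Let $n\geq2$. Choose a form $\Phi(y_0,\dots,y_n)$ of degree $n+2$ that defines a smooth hypersurface
$E\subset\PP^n$ with no nontrivial linear automorphisms; such forms exist by \cite{Po05}. The
canonical bundle of $E$ is $\mathcal{O}_E(1)$. So $E$ is not uniruled, and its automorphism group
is trivial. Put
\[
    Y_n=\{\Phi(y_0,\dots,y_n)=y_0^{n+3}\}\subset\Aff^{n+1}.
\]
The functions $x_i=y_i/y_0$ identify the dense subset $y_0\neq0$ of $Y_n$ with the open subset
$\Phi(1,x)\neq0$ of $\Aff^n$. The only singular point with $y_0=0$ is the origin. Hence $Y_n$ is a
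normal rational variety with exactly one singular point. Its blow-up at the origin is smooth, with
exceptional divisor $E$.
\end{construction}

\begin{lemma}\label{l:test}
If $(Y_n,0)$ occurs on a monoid $X$ with unit group $G$, then $n\leq e(G)$.
\end{lemma}
\begin{proof}
By Artin's theorem \cite[Corollary 2.6]{A69}, two pointed varieties with isomorphic completed local
rings have a common \'etale neighborhood. So there is a common \'etale neighborhood $W$ of a point
of $X$ and of the origin in $Y_n\times\Aff^k$. The singular locus $\Sigma_W$ of $W$ is the preimage
of $\{0\}\times\Aff^k$. It is smooth, and after shrinking $W$ it is irreducible. It dominates a
component $\Sigma_0$ of the reduced singular locus $\Sigma$ of $X$.

Let $\widetilde X$ be the blow-up of $X$ along $\Sigma$. It is a $G\times G$-variety that contains
$G$. Blowing up commutes with \'etale base change. So $\widetilde X\times_XW$ is smooth, with
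exceptional divisor $E\times\Sigma_W$. Therefore the exceptional divisor of $\widetilde X$ has a
unique component $D$ that dominates $\Sigma_0$, and $\widetilde X$ is smooth at a general point of
$D$. This component is stable, because $G\times G$ is connected.

The generic fiber of $D\to\Sigma_0$ is a form of $E$ over $\KK(\Sigma_0)$. Since $E$ has no
nontrivial automorphisms, this form is trivial. So $D$ is birational to $E\times\Sigma_0$, and
Proposition \ref{p:bound} gives $n-1<e(G)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $G$ be a connected linear algebraic group with a nontrivial character, and let $n\geq2$. The
following are equivalent.
\begin{enumerate}
\item $n\leq e(G)$.
\item For every rational affine variety $Y$ of dimension $n$ there is a monoid with unit group $G$,
normal if $Y$ is normal, with a principal open subset of the form $Y\times\Aff^a\times\GG_m^b$.
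\item Every singularity of every normal rational variety of dimension $n$ occurs on a monoid with
unit group $G$.
\end{enumerate}
If $G$ is not contracted, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item Every singularity of dimension $n$ occurs on a monoid with unit group $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{t:open} shows that (1) implies (2). Each of (2) and (4) clearly implies (3). Lemma
\ref{l:test} shows that (3) implies (1). If $G$ is not contracted, then (1) means $n<c(G)$, which
implies (4) by Theorem \ref{t:sing}.
\end{proof}

\begin{corollary}
Let $n\geq2$. Every singularity of dimension $n$ occurs on a commutative monoid of dimension $n+2$.
The singularity $(Y_n,0)$ occurs on no monoid of smaller dimension.
\end{corollary}
\begin{proof}
The first claim is part of Theorem \ref{t:sing}. Suppose that $(Y_n,0)$ occurs on a monoid $X$ with
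unit group $G$. Then $X$ is singular, so $X\neq G$ and $G$ has a nontrivial character. Lemma
\ref{l:test} gives $n\leq e(G)\leq d-1$. Hence $\dim X\geq d+1\geq n+2$.
\end{proof}

\begin{remark}
For a contracted group and $n\geq 2$, statement (4) of Theorem \ref{t:main} holds when $n<e(G)$ and
fails when $n>e(G)$. When $n=e(G)$ we obtain the singularities of rational varieties, and we make
no claim about the others.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A69}
Michael Artin,
\emph{Algebraic approximation of structures over complete local rings},
Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem{AAZ24}
Ivan Arzhantsev, Roman Avdeev, and Yulia Zaitseva,
\emph{Algebraic monoid structures on the affine 3-space},
arXiv:2412.09559.

\bibitem{ABZ20}
Ivan Arzhantsev, Sergey Bragin, and Yulia Zaitseva,
\emph{Commutative algebraic monoid structures on affine spaces},
Commun. Contemp. Math. \textbf{22} (2020), no. 8, 1950064.

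\bibitem{B22}
Boris Bilich,
\emph{Classification of noncommutative monoid structures on normal affine surfaces},
Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2106.04884.

\bibitem{Br08}
Michel Brion,
\emph{Local structure of algebraic monoids},
Mosc. Math. J. \textbf{8} (2008), 647--666.

\bibitem{Br14}
Michel Brion,
\emph{On algebraic semigroups and monoids},
Algebraic Monoids, Group Embeddings, and Algebraic Combinatorics, Fields Inst. Commun. 71,
Springer, 2014, 1--54.

\bibitem{DZ21}
Sergey Dzhunusov and Yulia Zaitseva,
\emph{Commutative algebraic monoid structures on affine surfaces},
Forum Math. \textbf{33} (2021), 177--191.

\bibitem{E73}
Ren\'ee Elkik,
\emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem{GHS03}
Tom Graber, Joe Harris, and Jason Starr,
\emph{Families of rationally connected varieties},
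J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{HT99}
Brendan Hassett and Yuri Tschinkel,
\emph{Geometry of equivariant compactifications of $\GG_a^n$},
Int. Math. Res. Not. (1999), no. 22, 1211--1230.

\bibitem{KZ99}
Shulim Kaliman and Mikhail Zaidenberg,
\emph{Affine modifications and affine hypersurfaces with a very transitive automorphism group},
Transform. Groups \textbf{4} (1999), 53--95.

\bibitem{Kn93}
Friedrich Knop,
\emph{\"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind},
Math. Ann. \textbf{295} (1993), 333--363.

\bibitem{K96}
J\'anos Koll\'ar,
\emph{Rational Curves on Algebraic Varieties},
Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem{M16}
Pinaki Mondal,
\emph{Normal equivariant compactifications of $\GG_a^2$ with Picard number one},
arXiv:1610.03563.

\bibitem{NZ25}
Ekaterina Nistiuk and Yulia Zaitseva,
\emph{Root monoids and active algebraic groups},
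arXiv:2510.16638.

\bibitem{Po05}
Bjorn Poonen,
\emph{Varieties without extra automorphisms III: hypersurfaces},
Finite Fields Appl. \textbf{11} (2005), 230--268.

\bibitem{P88}
Mohan Putcha,
\emph{Linear Algebraic Monoids},
London Math. Soc. Lecture Note Ser. 133, Cambridge University Press, 1988.

\bibitem{R05}
Lex Renner,
\emph{Linear Algebraic Monoids},
Encyclopaedia Math. Sci. 134, Springer, 2005.

\bibitem{R98}
Alvaro Rittatore,
\emph{Algebraic monoids and group embeddings},
Transform. Groups \textbf{3} (1998), 375--396.

\bibitem{Va06}
Ravi Vakil,
\emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces},
Invent. Math. \textbf{164} (2006), 569--590.

\bibitem{V95}
Ernest Vinberg,
\emph{On reductive algebraic semigroups},
Lie Groups and Lie Algebras: E.~B.~Dynkin's Seminar, Amer. Math. Soc. Transl. Ser. 2, 169, 1995,
145--182.

\bibitem{Z24}
Yulia Zaitseva,
\emph{Affine monoids of corank one},
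Results Math. \textbf{79} (2024); arXiv:2312.08316.

\end{thebibliography}
\end{document}
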